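# The Pritchard–Zabczyk problem for semigroups on Lebesgue spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $C_0$-semigroup is weakly $L^p$-stable if all its weak orbits are $p$-integrable. On Hilbert spaces this is equivalent to exponential stability. We show that the equivalence fails on $L^q$ for each $q\in[1,\infty)\setminus\{2\}$, and we determine how much smoothness of the initial data restores exponential decay. The critical order is $\min(\frac1p,\frac12,|\frac1q-\frac1{q'}|)$, and for $1<q<\infty$ we also decide what happens at this order. The bound $\frac12$ comes from a self-improvement property: if the space or its dual has cotype $2$, then weak $L^1$-stability implies weak $L^2$-stability.

## 1. Introduction

Consider the abstract Cauchy problem
$$u'(t)+Au(t)=0\quad(t\ge0),\qquad u(0)=x,$$
where $-A$ generates a $C_0$-semigroup $T=(T(t))_{t\ge0}$ on a Banach space $X$. By the Datko–Pazy theorem [1, Theorem 5.1.2], $T$ is exponentially stable if, for some $p\in[1,\infty)$, all solutions lie in $L^p(0,\infty;X)$. Pritchard and Zabczyk [13] asked whether it is enough to integrate scalar observations of the solutions. One calls $T$ *weakly $L^p$-stable* if
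$$\int_0^\infty|\langle T(t)x,x^*\rangle|^p\,dt<\infty\qquad(x\in X,\ x^*\in X^*).$$
On Hilbert spaces this does imply exponential stability, as was shown by Huang [5] and Weiss [21]. The same holds for positive semigroups on $L^q$, by a theorem of Weis [18]. It fails for a positive semigroup on an intersection of two Lebesgue spaces (see [4] and [10, Example 1.5]).

Without exponential stability one may still hope that smooth solutions decay exponentially. Let $\omega_\beta(T)$ be the growth bound of the orbits starting in the fractional domain of order $\beta\ge0$. For a weakly $L^p$-stable semigroup two estimates are known.

- Van Neerven, Straub and Weis [10] proved, for $p\le2$, that $\omega_\beta(T)\le0$ for $\beta>\frac1p$. This extends easily to all $p$, with strict inequality (see Proposition 2.3).
- The resolvent is uniformly bounded on a right half-plane [21]. On $L^q$ this yields $\omega_\beta(T)<0$ for $\beta\ge|\frac1q-\frac1{q'}|$, by [10, 19, 20].

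Later work has weakened the integrability condition [3, 9, 17] or imposed it only on smooth vectors [11]. It is also known that a resolvent bound alone does not give exponential stability on $L^q$ [19, Example 4.4]. As far as we know, it has remained open whether the question of Pritchard and Zabczyk has a positive answer on $L^q$ for $q\neq2$ and, if not, which values of $\beta$ suffice. Our main result settles both points.

**Theorem 1.1.** *Let $X$ be an infinite dimensional $L^q$-space for $q\in(1,\infty)$, and let $p\in[1,\infty)$ and $\beta\in[0,\infty)$. The following are equivalent:*

1. *$\omega_\beta(T)<0$ for every weakly $L^p$-stable $C_0$-semigroup $T$ on $X$;*
2. *$\beta\ge|\frac1q-\frac1{q'}|$ or $\beta>\min(\frac1p,\frac12)$.*

This improves the known exponents whenever $p<2$ and $q\notin[\frac43,4]$, and it shows that no further improvement is possible for any $p$ and $q$. At the ends of the Lebesgue scale the critical order behaves differently.

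**Theorem 1.2.** *Let $X$ be an infinite dimensional space which is either an $L^1$-space or a separable space of the form $C_0(\Omega)$. For $p\in[1,2]$, statement (1) of Theorem 1.1 holds if and only if $\beta\ge\frac12$. For $p\in(2,\infty)$ it holds if $\beta>\frac1p$ and fails if $\beta<\frac1p$.*

For $p=1$ the previously known exponent on these spaces was $1$. We do not decide the case $\beta=\frac1p$, $p>2$, in Theorem 1.2.

The original question has a negative answer even for contraction semigroups.

**Theorem 1.3.** *On $\ell^q$ for $q\in[1,\infty)\setminus\{2\}$, and on $c_0$, there exists a $C_0$-semigroup $T$ which is weakly $L^p$-stable for all $p\in[1,\infty)$ and satisfies $\|T(t)\|=1$ for all $t\ge0$.*

The new positive results rest on Theorem 3.1, which raises the exponent of weak integrability under a cotype assumption. Its proof combines a theorem of Maurey [8] with an average over time translations, in the spirit of Stein's maximal principle [16]. The counterexamples are sums of Jordan blocks, as in the examples of Zabczyk [23] and Wrobel [22]. Here, however, the entries of a block are operators between different spaces. Their products have a much larger norm than weak integrability can detect.

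Section 2 collects background material. The stability results are proved in Section 3. Section 4 contains the counterexamples and the proofs of the theorems above, and two auxiliary inequalities are postponed to an appendix.

### 1.1. Notation

All Banach spaces are complex. The Hölder conjugate of $p$ is $p'$, and $a_+=\max(a,0)$. The circle $\mathbb T=\mathbb R/2\pi\mathbb Z$ carries normalized Lebesgue measure. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ independent of the running variables. Finally,
$$\pi_k(t):=e^{-t}\frac{t^k}{k!}\qquad(k\in\mathbb N_0,\ t\ge0).$$

## 2. Preliminaries

### 2.1. Banach space geometry

A Banach space $Y$ has *cotype* $v\in[2,\infty)$ if $(\sum_i\|y_i\|^v)^{1/v}\lesssim\mathbb E\|\sum_ir_iy_i\|$ for all finite sequences $(y_i)$ in $Y$, where $(r_i)$ is a Rademacher sequence. It has *Fourier type* $s\in[1,2]$ if the Fourier transform maps $L^s(\mathbb R;Y)$ boundedly into $L^{s'}(\mathbb R;Y)$.

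An $L^q$-space has Fourier type $\min(q,q')$, and it has cotype $2$ if $q\le2$. Hence if $X$ is an $L^q$-space with $q\in[1,\infty)$, or if $X=C_0(\Omega)$, then $X$ or $X^*$ has cotype $2$.

We need two results on summing operators. The first is due to Maurey; see [2, Theorem 11.14].

**Proposition 2.1.** *Let $Y$ have cotype $v$, and let $\rho\in(v,\infty)$ or $\rho=v=2$. Then there is a $C\ge0$ such that*
$$\Big(\sum_{i=1}^n\|\Lambda\psi_i\|^\rho\Big)^{1/\rho}\le C\|\Lambda\|\,\Big\|\Big(\sum_{i=1}^n|\psi_i|^\rho\Big)^{1/\rho}\Big\|_\infty$$
*for all bounded $\Lambda:L^\infty(0,\infty)\to Y$, all $n\in\mathbb N$ and all $\psi_1,\dots,\psi_n\in L^\infty(0,\infty)$.*

The second is a form of Grothendieck's theorem; see [2, Theorems 3.1, 3.7 and 4.10].

**Proposition 2.2.** *Let $X$ be an $L^1$-space or a space $C_0(\Omega)$. There is a $K\ge0$ such that, for all Hilbert spaces $H_1,H_2$ and all bounded $\Phi:H_1\to X$ and $\Psi:X\to H_2$, the Hilbert–Schmidt norm of $\Psi\Phi$ is at most $K\|\Psi\|\|\Phi\|$.*

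### 2.2. Growth bounds

Let $-A$ generate a $C_0$-semigroup $T$ on $X$, and fix $\eta>0$ larger than the growth bound of $T$. Set
$$\omega_\beta(T):=\limsup_{t\to\infty}\tfrac1t\log\|T(t)(\eta+A)^{-\beta}\|\qquad(\beta\ge0).$$
This does not depend on $\eta$. The function $\beta\mapsto\omega_\beta(T)$ is non-increasing, and it is convex by the moment inequality (see [20] or [14, Lemma 4.2]).

If $T$ is weakly $L^p$-stable, then the closed graph theorem shows that
$$W_p(T):=\sup\big\{\|\langle T(\cdot)x,x^*\rangle\|_{L^p(0,\infty)}\ \big|\ \|x\|,\|x^*\|\le1\big\}<\infty.$$

The next proposition records the known estimates in the form in which we use them.

**Proposition 2.3.** *Let $T$ be weakly $L^p$-stable on $X$.*

1. *If $X$ has Fourier type $s\in[1,2]$, then $\omega_{1/s-1/s'}(T)<0$. In particular, $\omega_1(T)<0$ on any $X$.*
2. *One has $\omega_{1/p}(T)\le0$, and $\omega_\beta(T)<0$ for all $\beta>\frac1p$.*

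*Proof.* There is an $\varepsilon>0$ such that $(\lambda+A)^{-1}$ exists and is uniformly bounded for $\operatorname{Re}\lambda\ge-\varepsilon$; see [21] or [3, Theorem 5.1]. Such a bound implies $\omega_{1/s-1/s'}(T)\le-\varepsilon$, by [20] (see also [14, Theorem 5.4]). This proves (1).

For $\beta>\frac1p$ the function $k(\tau):=\tau^{\beta-1}e^{-\eta\tau}/\Gamma(\beta)$ lies in $L^{p'}(0,\infty)$, and
$$\langle T(t)(\eta+A)^{-\beta}x,x^*\rangle=\int_0^\infty k(\tau)\langle T(t+\tau)x,x^*\rangle\,d\tau.$$
So $\|T(t)(\eta+A)^{-\beta}\|\le\|k\|_{p'}W_p(T)$ and $\omega_\beta(T)\le0$. Using convexity on $[0,\beta]$ and letting $\beta\downarrow\frac1p$, we get $\omega_{1/p}(T)\le0$. The strict inequality now follows from $\omega_1(T)<0$, convexity and monotonicity. ∎

## 3. Stability results

### 3.1. Results under cotype assumptions

For bounded semigroups, weak $L^p$-stability trivially implies weak $L^r$-stability for $r>p$. In the following theorem $T$ may grow exponentially.

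**Theorem 3.1.** *Let $T$ be a weakly $L^p$-stable $C_0$-semigroup on $X$, and suppose that $X$ or $X^*$ has cotype $v$. Let $r\in(p,\infty)$ be such that $r<v'$ or $r=v=2$. Then $T$ is weakly $L^r$-stable.*

*Proof.* Let $Y\in\{X,X^*\}$ have cotype $v$ and set $\rho:=r'$. Then $\rho<p'$, and Proposition 2.1 applies to $Y$ and $\rho$. Fix unit vectors $x\in X$ and $x^*\in X^*$, and set $h(t):=\langle T(t)x,x^*\rangle$ and $M:=\sup_{t\le1}\|T(t)\|$.

For $\psi\in L^\infty(0,\infty)$ with bounded support, define $\Lambda\psi\in Y$ by
$$\Lambda\psi:=\int_0^\infty\psi(t)T(t)x\,dt\quad\text{if }Y=X,$$
$$\langle z,\Lambda\psi\rangle:=\int_0^\infty\psi(t)\langle T(t)z,x^*\rangle\,dt\quad(z\in X)\quad\text{if }Y=X^*.$$
In both cases $\|\Lambda\psi\|\le W_p(T)\|\psi\|_{p'}$.

Let $\varphi\in C_c(1,\infty)$, and write $\varphi_\tau(t):=\varphi(t+\tau)$ for $\tau\in[0,1]$ and $t\ge0$. Since $\varphi$ vanishes on $[0,1]$,
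$$\int_0^\infty\varphi(t)h(t)\,dt=\int_0^\infty\varphi_\tau(t)h(t+\tau)\,dt.$$
The right-hand side equals $\langle T(\tau)\Lambda\varphi_\tau,x^*\rangle$ if $Y=X$, and $\langle T(\tau)x,\Lambda\varphi_\tau\rangle$ if $Y=X^*$. Therefore
$$\Big|\int_0^\infty\varphi h\Big|\le M\|\Lambda\varphi_\tau\|\qquad(\tau\in[0,1]).\tag{3.1}$$

For $n\in\mathbb N$ set $G_n:=(\frac1n\sum_{i=1}^n|\varphi_{i/n}|^\rho)^{1/\rho}$. The operator $\psi\mapsto\Lambda(G_n\psi)$ maps $L^\infty(0,\infty)$ into $Y$ with norm at most $W_p(T)\|G_n\|_{p'}$. Apply Proposition 2.1 to this operator and to $\psi_i:=n^{-1/\rho}\varphi_{i/n}/G_n$, with $\psi_i:=0$ where $G_n=0$. Since $\sum_i|\psi_i|^\rho\le1$, we obtain from (3.1) that
$$\Big|\int_0^\infty\varphi h\Big|\le M\Big(\frac1n\sum_{i=1}^n\|\Lambda\varphi_{i/n}\|^\rho\Big)^{1/\rho}\le CMW_p(T)\|G_n\|_{p'}.$$

The $G_n$ are supported in a fixed compact set, and they converge uniformly to
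$$G(t):=\Big(\int_0^1|\varphi(t+\tau)|^\rho\,d\tau\Big)^{1/\rho}.$$
Both $\|G\|_\rho$ and $\|G\|_\infty$ are at most $\|\varphi\|_\rho$, so $\|G\|_{p'}\le\|\varphi\|_\rho$. By duality, $\|h\|_{L^r(1,\infty)}\le CMW_p(T)$. Since $|h|\le M$ on $[0,1]$, the proof is complete. ∎

**Corollary 3.2.** *Let $T$ be a weakly $L^p$-stable $C_0$-semigroup on $X$, and suppose that $X$ or $X^*$ has cotype $v$. Then $\omega_\beta(T)<0$ for all $\beta>\min(\frac1p,\frac1{v'})$.*

*Proof.* For $\beta>\frac1p$ this is Proposition 2.3. Otherwise choose $r$ with $\frac1{v'}<\frac1r<\beta$. Then $r>p$, so $T$ is weakly $L^r$-stable, and Proposition 2.3 applies with exponent $r$. ∎

### 3.2. Results on $L^1$ and $C_0(\Omega)$

On these spaces the limiting case $\beta=\frac12$ can be included.

**Theorem 3.3.** *Let $X$ be an $L^1$-space or a space $C_0(\Omega)$, and let $T$ be weakly $L^p$-stable on $X$ for some $p\in[1,2]$. Then $(e^{\varepsilon t}T(t))_{t\ge0}$ is weakly $L^2$-stable for some $\varepsilon>0$, and $\omega_{1/2}(T)<0$.*

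*Proof.* By Theorem 3.1, $T$ is weakly $L^2$-stable. For $n\in\mathbb N_0$ set
$$c_n:=\sup_{\|x\|,\|x^*\|\le1}\int_0^\infty\frac{t^n}{n!}|\langle T(t)x,x^*\rangle|^2\,dt,$$
so that $c_0<\infty$. Suppose that $c_n<\infty$. Fix unit vectors $x,x^*$ and $R>0$, and write $h(t):=\langle T(t)x,x^*\rangle$. Define $\Phi:L^2(0,R)\to X$ and $\Psi:X\to L^2(0,\infty)$ by
$$\Phi\varphi:=\int_0^R\varphi(\tau)\Big(\frac{\tau^n}{n!}\Big)^{1/2}T(\tau)x\,d\tau,\qquad\Psi z:=\langle T(\cdot)z,x^*\rangle.$$
Then $\|\Phi\|^2\le c_n$ and $\|\Psi\|^2\le c_0$. The integral kernel of $\Psi\Phi$ is $(\tau^n/n!)^{1/2}h(t+\tau)$. Proposition 2.2 and the limit $R\to\infty$ give
$$\int_0^\infty\frac{t^{n+1}}{(n+1)!}|h(t)|^2\,dt=\int_0^\infty\!\!\int_0^\infty\frac{\tau^n}{n!}|h(t+\tau)|^2\,dt\,d\tau\le K^2c_0c_n.$$
By induction $c_n\le c_0(K^2c_0)^n$ for all $n$. Hence $\int_0^\infty e^{2\varepsilon t}|h(t)|^2dt<\infty$ whenever $2\varepsilon K^2c_0<1$. Proposition 2.3, applied to the rescaled semigroup, yields $\omega_{1/2}(T)\le-\varepsilon$. ∎

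## 4. Optimality

### 4.1. A general construction

Fix $q\in[1,\infty]$ and $L\in\{1,2\}$. For $m\in\mathbb N$ and $0\le j\le Lm$, let $Z_{m,j}$ be a finite dimensional normed space with a contraction semigroup $U_{m,j}$. For $j<Lm$ let $J_{m,j}:Z_{m,j}\to Z_{m,j+1}$ satisfy
$$U_{m,j+1}(t)J_{m,j}=J_{m,j}U_{m,j}(t)\quad(t\ge0),\qquad\sup_{m,j}\|J_{m,j}\|<\infty.$$

Let $Z$ be the $\ell^q$-sum of the $Z_{m,j}$, or their $c_0$-sum if $q=\infty$. The $U_{m,j}$ define a contraction $C_0$-semigroup $U$ on $Z$, whose generator we call $-B$. Let $J$ act as $J_{m,j}$ on $Z_{m,j}$ for $j<Lm$, and as zero on $Z_{m,Lm}$. Then $J$ commutes with $U$, and $\|J\|=\sup_{m,j}\|J_{m,j}\|$. We consider the $C_0$-semigroup
$$T(t):=e^{-t}U(t)e^{tJ}=\sum_{k=0}^\infty\pi_k(t)U(t)J^k.\tag{4.1}$$
Its generator is $-A$ with $A=1+B-J$, and $\|T(t)\|\le e^{(\|J\|-1)t}$.

**Proposition 4.1.** *Let $p\in[1,\infty)$ and $\gamma\in\mathbb R$, and assume the following.*

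*(i) There is a summable sequence $(w_k)_{k\ge0}$ such that*
$$\|\langle U(\cdot)J^kx,x^*\rangle\|_{L^p(0,1)}\le w_k\|x\|\|x^*\|$$
*whenever $j+k\le Lm$, $x\in Z_{m,j}$ and $x^*\in Z_{m,j+k}^*$.*

*(ii) There are unit vectors $x_m\in Z_{m,0}$ with $\|Bx_m\|\lesssim2^m$ and*
$$\|U(Lm)J^{Lm}x_m\|\ge2^{\gamma m-o(m)}\qquad(m\to\infty).$$

*Then $T$ is weakly $L^r$-stable for all $r\in[1,p]$, and*
$$\omega_\beta(T)\ge\frac{\log2}{L}(\gamma-\beta)\qquad(\beta\in[0,1]).$$

*Proof.* Let $x\in Z$ and $x^*\in Z^*$ be unit vectors, and set $h_k(t):=\langle U(t)J^kx,x^*\rangle$. Sum (i) over the components of $x$ and $x^*$, and use Hölder's inequality. This gives $\|h_k\|_{L^p(0,1)}\le w_k$. Replacing $x$ by $U(n)x$, we find that
$$\|h_k\|_{L^r(n,n+1)}\le w_k\qquad(n\in\mathbb N_0,\ r\in[1,p]).$$
The function $\pi_k$ is unimodal, is bounded by $1$ and has integral $1$. So $\sum_n\max_{[n,n+1]}\pi_k^r\le3$, and $\|\pi_kh_k\|_{L^r(0,\infty)}\le3w_k$. Now (4.1) shows that $W_r(T)\le3\sum_kw_k$.

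The component of $T(Lm)x_m$ in $Z_{m,Lm}$ is $\pi_{Lm}(Lm)U(Lm)J^{Lm}x_m$, and $\pi_n(n)\gtrsim n^{-1/2}$ by Stirling's formula. The moment inequality yields
$$\|(\eta+A)^\beta x_m\|\lesssim\|(\eta+A)x_m\|^\beta\lesssim2^{\beta m}.$$
Hence $\|T(Lm)(\eta+A)^{-\beta}\|\ge2^{(\gamma-\beta)m-o(m)}$. ∎

### 4.2. Examples on sequence spaces

In the first family of examples, $J$ carries out the Rudin–Shapiro recursion [15].

**Proposition 4.2.** *Let $q\in[1,\infty]\setminus\{2\}$, let $p\in[2,\infty)$ satisfy $p\le\max(q,q')$, and let $\varepsilon>0$. Set*
$$\gamma:=\big|\tfrac12-\tfrac1q\big|-\big(\tfrac12-\tfrac1p\big)-\varepsilon.$$
*Then there is a $C_0$-semigroup $T$ on $\ell^q$ (on $c_0$ if $q=\infty$) which is weakly $L^r$-stable for all $r\in[1,p]$ and satisfies*
$$\|T(t)\|\le e^{(2^\gamma-1)t}\quad(t\ge0),\qquad\omega_\beta(T)\ge(\gamma-\beta)\log2\quad(\beta\in[0,1]).$$

*Proof.* We take $L=1$. For $m\in\mathbb N$ set $N:=2^m$, $K:=2^{10}mN^2$ and $M:=NK$. Equip $\mathbb Z_M=\mathbb Z/M\mathbb Z$ and $\mathbb Z_M\times\{1,2\}$ with the uniform probability measures. For $0\le j\le m$ let $Z_{m,j}:=L^q(\mathbb Z_M\times\{1,2\})$. Then $Z$ is isometric to $\ell^q$, or to $c_0$ if $q=\infty$.

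Let $Sf(n):=f(n+1)$, acting componentwise on pairs of functions, and set
$$U_{m,j}(t):=e^{Mt(S-1)}=\sum_{n=0}^\infty\pi_n(Mt)S^n,$$
$$H_j(f_1,f_2):=2^{-1/2}\big(f_1+S^{2^jK}f_2,\ f_1-S^{2^jK}f_2\big).$$
The operator $H_j$ commutes with $S$. It is unitary on $L^2$, and it has norm at most $\sqrt2$ on $L^1$ and on $L^\infty$. By the Riesz–Thorin theorem,
$$\|H_j\|_{L^s\to L^s}\le2^{|1/2-1/s|}\qquad(s\in[1,\infty]).\tag{4.2}$$
Set $J_{m,j}:=2^{-(1/2-1/p)-\varepsilon}H_j$. Then $\|J\|\le2^\gamma$. It remains to check the hypotheses of Proposition 4.1.

*Condition (i).* Let $V$ be a product of $k$ of the $H_j$, let $x\in L^q$ and $x^*\in L^{q'}$ be unit vectors, and set $h(n):=\langle S^nVx,x^*\rangle=\langle S^nx,V^*x^*\rangle$. By Minkowski's inequality,
$$\|h\|_{L^p(\mathbb Z_M)}\le2\min\big(\|Vx\|_p\|x^*\|_1,\ \|x\|_1\|V^*x^*\|_p\big).$$
Use the first term if $p\le q$ and the second if $p\le q'$. Together with (4.2), this gives $\|h\|_{L^p(\mathbb Z_M)}\le2\cdot2^{k(1/2-1/p)}$.

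Let $\xi$ be a Poisson random variable with mean $M$. Then $\int_0^1\pi_n(Mt)\,dt=M^{-1}\mathbb P(\xi>n)$. The sum of $\mathbb P(\xi>n)$ over the $n\ge0$ in one residue class modulo $M$ is at most $\mathbb E\lceil\xi/M\rceil\le2$. By Jensen's inequality,
$$\int_0^1|\langle U(t)Vx,x^*\rangle|^p\,dt\le\frac1M\sum_{n=0}^\infty|h(n)|^p\,\mathbb P(\xi>n)\le2\|h\|^p_{L^p(\mathbb Z_M)}.$$
So (i) holds with $w_k=4\cdot2^{-\varepsilon k}$.

*Condition (ii).* Now let $V:=H_{m-1}\cdots H_0$. By induction there are signs $\sigma_l,\sigma_l'\in\{\pm1\}$ such that
$$V(f,f)=N^{-1/2}\Big(\sum_{l=0}^{N-1}\sigma_lS^{lK}f,\ \sum_{l=0}^{N-1}\sigma'_lS^{lK}f\Big).$$
Set $\varphi(n):=\min(n,K-n)$ for $0\le n<K$, and $\varphi(n):=0$ elsewhere on $\mathbb Z_M$. Both $\varphi$ and $(S-1)\varphi$ are supported in $\{0,\dots,K-1\}$, and the translates of this set by multiples of $K$ partition $\mathbb Z_M$. Also $|(S-1)\varphi|\le1$, while $\varphi\ge K/4$ on at least $K/2$ points. Hence $\|(S-1)\varphi\|_q\le8K^{-1}\|\varphi\|_q$.

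If $q<2$, let $f:=\varphi$. Then $\|V(f,f)\|_q=N^{1/q-1/2}\|f\|_q$. If $q>2$, let $f:=\sum_l\sigma_lS^{-lK}\varphi$. Then $\|f\|_q=N^{1/q}\|\varphi\|_q$, and the first component of $V(f,f)$ equals $N^{1/2}\varphi$ on $\{0,\dots,K-1\}$. In both cases $x_m:=(f,f)/\|f\|_q$ is a unit vector with
$$\|Vx_m\|\ge\tfrac12N^{|1/2-1/q|},\qquad\|(S-1)x_m\|\le8K^{-1}.$$
In particular $\|Bx_m\|\le8N$. Since $S^M=1$ and $\|V\|\le N^{1/2}$,
$$\|U(m)Vx_m-Vx_m\|\le\sum_{n=0}^\infty\pi_n(Mm)\,|n-Mm|\,\|(S-1)Vx_m\|\le\sqrt{Mm}\,\frac{8\sqrt N}{K}=\frac14.$$
Thus $\|U(m)Vx_m\|\ge\frac14N^{|1/2-1/q|}$, that is, $\|U(m)J^mx_m\|\ge\frac14\,2^{\gamma m}$. ∎

### 4.3. Examples on reflexive spaces

Proposition 4.2 does not reach the critical order when $1<q<\infty$. For this we use a chain of norms on trigonometric polynomials. It leads from the $\ell^q$-norm of the coefficients, through the $L^2$-norm, to the $L^q$-norm.

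Throughout this subsection $q\in(2,\infty)$ and $\delta:=\frac12-\frac1q$, so that $2\delta=|\frac1q-\frac1{q'}|$. For $m\in\mathbb N$ and $N:=2^m$, let $\mathcal P_m$ be the span of the functions $e_n(\theta):=e^{in\theta}$, $0\le n<N$, on $\mathbb T$. For $0\le j\le m$ let $\mathcal D_j$ be the partition of $\{0,\dots,N-1\}$ into intervals of length $2^j$. Write $f_I:=\sum_{n\in I}\hat f(n)e_n$. Let $Z_{m,j}$ and $Z_{m,m+j}$ be $\mathcal P_m$ with the norms
$$\|f\|_{Z_{m,j}}:=\Big(\sum_{I\in\mathcal D_j}\|f_I\|_2^q\Big)^{1/q},\qquad\|f\|_{Z_{m,m+j}}:=\Big\|\Big(\sum_{I\in\mathcal D_j}|f_I|^2\Big)^{1/2}\Big\|_{q}.$$
Both definitions give the $L^2$-norm on $Z_{m,m}$. Translation, $U(t)f:=f(\cdot+t)$, is an isometric group on each of these spaces. Hölder's inequality for the first half of the chain and Lemma A.1 for the second half show that
$$\|f\|_{Z_{m,j+k}}\le3\cdot2^{\delta k}\|f\|_{Z_{m,j}}\qquad(0\le j\le j+k\le2m).\tag{4.3}$$

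**Lemma 4.3.** *The $\ell^q$-sum $Z$ of the spaces $Z_{m,j}$ is isomorphic to a complemented subspace of $\ell^q$.*

*Proof.* For $j\le m$, the space $Z_{m,j}$ is an $\ell^q$-sum of Hilbert spaces. So it is isometric to a contractively complemented subspace of $L^q(\mathbb T;\ell^2)$.

The map $f\mapsto(f_I)_{I\in\mathcal D_j}$ embeds $Z_{m,m+j}$ isometrically into $L^q(\mathbb T;\ell^2)$. Its image is the range of the projection which restricts the spectrum of the $I$-th coordinate to $I$. After a modulation of each coordinate, all these intervals coincide. Hence the projections are uniformly bounded, by the Hilbert space-valued theorem of M. Riesz.

By Khintchine's inequality, $L^q(\mathbb T;\ell^2)$ is isomorphic to a complemented subspace of $L^q(0,1)$. So the identity on $Z_{m,j}$ can be written as $Q\iota$, where $\iota$ maps into $L^q(0,1)$ and $\|Q\|\|\iota\|$ is bounded in $m$ and $j$. If $E$ is the conditional expectation for a sufficiently fine finite partition, then $QE\iota$ has an inverse of norm at most $2$. The identities therefore factor through finite dimensional $\ell^q$-spaces with uniform bounds. Taking $\ell^q$-sums proves the lemma. ∎

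The following estimate is the main step. The term $(k-m)_+$ makes short parts of the chain less costly, per step, than the whole chain. This is what allows us to reach the critical order.

**Lemma 4.4.** *Let $p\in[2,\infty)$ satisfy $\frac1p\le2\delta$, and set*
$$\kappa:=2\delta-\tfrac1p,\qquad c_1:=(\delta-\tfrac1p)_+,\qquad c_2:=\kappa-2c_1=\min(\kappa,\tfrac1p).$$
*Then, for $j+k\le2m$ and all unit vectors $f\in Z_{m,j}$ and $g\in Z_{m,j+k}^*$,*
$$\|\langle U(\cdot)f,g\rangle\|_{L^p(\mathbb T)}\le3\cdot2^{c_1k+c_2(k-m)_+}.$$

*Proof.* Set $a_n:=\hat f(n)$ and $b_n:=\langle e_n,g\rangle$. Then
$$h(t):=\langle U(t)f,g\rangle=\sum_{n}a_nb_ne^{int}.$$
Let $\mu:=\min(j,m)$ and $\nu:=(j+k-m)_+$, and note that $(\nu-\mu)_+\le(k-m)_+$. We claim that
$$\Big(\sum_{I\in\mathcal D_\mu}\|a\|_{\ell^2(I)}^q\Big)^{1/q}\le1,\qquad\Big(\sum_{I\in\mathcal D_\nu}\|b\|_{\ell^q(I)}^2\Big)^{1/2}\le1.\tag{4.4}$$
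The first inequality holds by definition if $j\le m$. For $j>m$ it says that $\|f\|_2\le\|f\|_{Z_{m,j}}$, which holds because $q>2$. The second inequality is dual to
$$\|\varphi\|_{Z_{m,j+k}}\le\Big(\sum_{I\in\mathcal D_\nu}\|\hat\varphi\|^2_{\ell^{q'}(I)}\Big)^{1/2}\qquad(\varphi\in\mathcal P_m).$$
For $j+k\le m$ the right-hand side is $\|\varphi\|_2$ and this estimate is clear. For $j+k>m$ it follows from the triangle inequality in $L^{q/2}$ and the Hausdorff–Young inequality.

First suppose that $\frac1p\ge\delta$, so that $c_1=0$ and $c_2=\kappa$. Then $\frac2q\le\frac1{p'}\le\frac12+\frac1q$ and $\frac1{p'}-\frac2q=\kappa$. The Hausdorff–Young inequality, Lemma A.2 and (4.4) give
$$\|h\|_p\le\|ab\|_{\ell^{p'}}\le2^{\kappa(k-m)_+}.$$

Now suppose that $\frac1p<\delta$. The first case, with exponent $1/\delta$, yields $\|h\|_{1/\delta}\le2^{\delta(k-m)_+}$. By (4.3), $\|h\|_\infty\le3\cdot2^{\delta k}$. With $\theta:=1/(p\delta)$ we obtain
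$$\|h\|_p\le\|h\|_{1/\delta}^\theta\|h\|_\infty^{1-\theta}\le3\cdot2^{(k-m)_+/p+(\delta-1/p)k}.\qquad∎$$

**Proposition 4.5.** *Let $p\in[2,\infty)$ and $\varepsilon\ge0$ be such that either $\frac1p<2\delta$ and $\varepsilon=0$, or $\frac1p=2\delta$ and $\varepsilon>0$. Then there is a $C_0$-group $T$ on $Z$ which is weakly $L^r$-stable for all $r\in[1,p]$ and satisfies*
$$\omega_\beta(T)\ge\frac{\log2}2\Big(\frac1p-2\varepsilon-\beta\Big)\qquad(\beta\in[0,1]).$$

*Proof.* Set $\varepsilon_m:=m^{-1/2}$ in the first case and $\varepsilon_m:=\varepsilon$ in the second. Take $L=2$, and let $J_{m,j}$ be $2^{-\kappa/2-\varepsilon_m}$ times the identity map. These operators are uniformly bounded by (4.3). Since $U$ is a group, so is the semigroup $T$ in (4.1).

Recall that $\kappa/2=c_1+c_2/2$. For unit vectors $f\in Z_{m,j}$ and $g\in Z^*_{m,j+k}$, Lemma 4.4 gives
$$\|\langle U(\cdot)J^kf,g\rangle\|_{L^p(0,1)}\lesssim2^{-\varepsilon_mk-\frac{c_2}{2}\min(k,\,2m-k)}.$$
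In the second case the right-hand side is $2^{-\varepsilon k}$. In the first case $c_2>0$. The right-hand side is then at most $2^{-c_2k/2}$ for $k\le m$, and at most $2^{-\sqrt k}$ for $m<k\le2m$. In either case condition (i) of Proposition 4.1 holds.

For (ii), let $x_m:=N^{-1/q}\sum_{n<N}e_n$. This is a unit vector in $Z_{m,0}$ with $\|Bx_m\|\le N$. Since $|x_m(\theta)|\ge\frac12N^{1-1/q}$ for $|\theta|\le1/N$, we have $\|x_m\|_{Z_{m,2m}}=\|x_m\|_{L^q}\gtrsim N^{2\delta}$. Hence
$$\|U(2m)J^{2m}x_m\|\gtrsim N^{2\delta-\kappa-2\varepsilon_m}=2^{(1/p-2\varepsilon_m)m},$$
and (ii) holds with $\gamma=\frac1p-2\varepsilon$. ∎

### 4.4. Proofs of the main theorems

A semigroup on a complemented subspace of $X$ extends to $X$ if we let it act as $e^{-t}$ on a complement. This preserves weak $L^p$-stability and does not decrease $\omega_\beta$. Every infinite dimensional $L^q$-space with $q<\infty$ contains a complemented copy of $\ell^q$. Every infinite dimensional separable $C_0(\Omega)$ contains a copy of $c_0$, which is complemented by Sobczyk's theorem (see [6]). It therefore suffices to give counterexamples on complemented subspaces of $\ell^q$ and $c_0$.

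*Proof of Theorem 1.1.* The implication (2)⇒(1) follows from Proposition 2.3(1) and from Corollary 3.2 with $v=2$.

Suppose that (2) fails. Then $q\neq2$. On a reflexive space, passing to the adjoint semigroup preserves weak $L^p$-stability and each $\omega_\beta$. So we may assume that $q>2$. Define $\tilde p\ge\max(p,2)$ by
$$\tfrac1{\tilde p}:=\min\big(\tfrac1p,\tfrac12,2\delta\big).$$
If $\frac1{\tilde p}<2\delta$, then $\beta\le\frac1{\tilde p}$, and we apply Proposition 4.5 with exponent $\tilde p$ and $\varepsilon=0$. If $\frac1{\tilde p}=2\delta$, then $\beta<\frac1{\tilde p}$, and we apply it with $2\varepsilon=\frac1{\tilde p}-\beta$. In both cases we obtain a weakly $L^p$-stable group on $Z$ with $\omega_\beta(T)\ge0$. By Lemma 4.3, (1) fails. ∎

*Proof of Theorem 1.2.* The positive statements are Theorem 3.3 and Proposition 2.3(2). Set $\tilde p:=\max(p,2)$ and let $\beta<\frac1{\tilde p}$. Apply Proposition 4.2 with $q\in\{1,\infty\}$, exponent $\tilde p$ and $\varepsilon=\frac1{\tilde p}-\beta$. Then $\gamma=\beta$, so the resulting semigroup is weakly $L^p$-stable with $\omega_\beta(T)\ge0$. ∎

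*Proof of Theorem 1.3.* Apply Proposition 4.2 with $p=2$ and $\varepsilon=|\frac12-\frac1q|$, so that $\gamma=0$. Then $T$ is contractive and $\omega_0(T)\ge0$, which forces $\|T(t)\|=1$ for all $t\geq 0$. The weak orbits are integrable and bounded, so they lie in every $L^p$. ∎

### 4.5. Further remarks

**Remark 4.6.** For $q\in(4,\infty)$ and $p=2$, Proposition 4.5 gives a weakly $L^2$-stable group with $\omega_{1/2}(T)\ge0$. By Proposition 2.3, it is not weakly $L^r$-stable for any $r>2$, and $(e^{\varepsilon t}T(t))_{t\ge0}$ is not weakly $L^2$-stable for any $\varepsilon>0$. So the exponent $r=2$ in Theorem 3.1 is optimal for $v=2$, and Theorem 3.3 does not extend to these $L^q$-spaces.

**Remark 4.7.** The proof of Theorem 1.1 uses only three properties of $X$. It has Fourier type $\min(q,q')$, it or its dual has cotype $2$, and it contains a complemented copy of $\ell^q$. Hence the theorem also holds for the Schatten classes $S^q$ and the Sobolev spaces $W^{k,q}(\mathbb R^d)$, $1<q<\infty$. Corollary 3.2 applies with $v=2$ to all $C^*$-algebras and all noncommutative $L^q$-spaces (see [12]).

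**Remark 4.8.** The separability assumption in Theorem 1.2 cannot simply be dropped. By Lotz's theorem [7], every $C_0$-semigroup on $L^\infty$ has a bounded generator. In that case $\omega_0(T)=\omega_1(T)$, so weak $L^p$-stability implies exponential stability.

## Appendix A. Technical estimates

We use the notation of Section 4.3.

**Lemma A.1.** *For $0\le\mu\le\nu\le m$ and $f\in\mathcal P_m$,*
$$\Big\|\Big(\sum_{I'\in\mathcal D_\nu}|f_{I'}|^2\Big)^{1/2}\Big\|_q\le3\cdot2^{\delta(\nu-\mu)}\Big\|\Big(\sum_{I\in\mathcal D_\mu}|f_I|^2\Big)^{1/2}\Big\|_q.$$

*Proof.* Let $\psi$ be the de la Vallée Poussin kernel with $\|\psi\|_1\le3$, $0\le\hat\psi\le1$, $\hat\psi(n)=1$ for $|n|\le2^\mu$, and $\hat\psi(n)=0$ for $|n|\ge2^{\mu+1}$. For $I\in\mathcal D_\mu$ set $\psi_I:=e_{\min I}\,\psi$. The operator
$$\Theta:(g_I)_{I\in\mathcal D_\mu}\mapsto\Big(\sum_{I\subseteq I'}\psi_I*g_I\Big)_{I'\in\mathcal D_\nu}$$
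maps $(f_I)$ to $(f_{I'})$. Each integer lies in the support of at most four of the $\hat\psi_I$. So $\Theta$ has norm at most $2$ between the $\ell^2$-valued $L^2$-spaces.

By the inequalities of Cauchy–Schwarz and Minkowski, one has pointwise
$$\|\Theta g\|_{\ell^2}\le2^{(\nu-\mu)/2}\,|\psi|*\|g\|_{\ell^2}.$$
So $\Theta$ has norm at most $3\cdot2^{(\nu-\mu)/2}$ between the $\ell^2$-valued $L^\infty$-spaces. Complex interpolation with parameter $1-\frac2q=2\delta$ completes the proof. ∎

**Lemma A.2.** *Let $\mu,\nu\in\{0,\dots,m\}$ and $\frac2q\le\frac1s\le\frac12+\frac1q$. Then, for all $a,b\in\mathbb C^N$,*
$$\|ab\|_{\ell^s}\le2^{(\nu-\mu)_+(\frac1s-\frac2q)}\Big(\sum_{I\in\mathcal D_\mu}\|a\|^q_{\ell^2(I)}\Big)^{1/q}\Big(\sum_{I'\in\mathcal D_\nu}\|b\|^2_{\ell^q(I')}\Big)^{1/2}.$$

*Proof.* Define $u\le s$ by $\frac1u=\frac12+\frac1q$. For $I\in\mathcal D_\mu$, Hölder's inequality gives
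$$\|ab\|_{\ell^s(I)}\le\|ab\|_{\ell^u(I)}\le\|a\|_{\ell^2(I)}\|b\|_{\ell^q(I)}.\tag{A.1}$$
If $\nu\le\mu$, then $\|b\|_{\ell^q(I)}\le(\sum_{I'\subseteq I}\|b\|^2_{\ell^q(I')})^{1/2}$. Taking the $\ell^u$-norm of (A.1) over $I\in\mathcal D_\mu$ and applying Hölder's inequality proves the lemma in this case.

If $\nu>\mu$, then each $I'\in\mathcal D_\nu$ contains $2^{\nu-\mu}$ intervals $I\in\mathcal D_\mu$. By (A.1) and Hölder's inequality with $\frac1s=(\frac1s-\frac2q)+\frac1q+\frac1q$,
$$\|ab\|_{\ell^s(I')}\le2^{(\nu-\mu)(\frac1s-\frac2q)}\Big(\sum_{I\subseteq I'}\|a\|^q_{\ell^2(I)}\Big)^{1/q}\|b\|_{\ell^q(I')}.$$
Now take the $\ell^u$-norm over $I'\in\mathcal D_\nu$, which dominates the $\ell^s$-norm, and apply Hölder's inequality once more. ∎
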